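\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}

\begin{document}

\title{A Short Proof of the User Scaling Law for Opportunistic Interference Alignment in MIMO Interfering Multiple-Access Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit opportunistic interference alignment (OIA) in a $K$-cell uplink where each base station serves $S$ of its $N$ users and each user has $L$ antennas. Yang, Shin, Jung, and Paulraj proved that OIA with singular value decomposition (SVD)-based beamforming attains $KS$ degrees-of-freedom if $N$ grows faster than $\SNR^{(K-1)S-L+1}$, where SNR is the signal-to-noise ratio. Their proof rests on the distribution of the smallest eigenvalue of a Wishart matrix. In this paper, we give a self-contained proof that needs no eigenvalue distribution, no tail estimate, and no integral. A known nulling vector removes $L-1$ coordinates of the leakage, and a knockout tournament among the users handles the rest, one coordinate per round. The only calculation is that the smallest of $r$ independent unit-mean exponential variables has mean $1/r$. The same argument proves the scaling laws for antenna selection and for cell-dependent parameters, and it bounds the mean rate loss at every SNR.
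\end{abstract}

\section{Introduction}

At high signal-to-noise ratio (SNR), the uplink rate of a cellular network is limited by the signals arriving from other cells. Interference alignment \cite{CJ} and its cellular version \cite{ST} recover degrees-of-freedom (DoF) lost in this way, at the price of long symbol extensions. Opportunistic interference alignment (OIA) relies on a large user population instead. In the $K$-cell interfering multiple-access channel (IMAC), each base station (BS) serves the $S$ of its $N$ users that leak least into the other cells. For single-antenna users, Jung, Park, and Shin \cite{JPS} showed that $N=\omega(\SNR^{(K-1)S})$ suffices for $KS$ DoF. A condition of this kind is called a \emph{user scaling law}.

Yang, Shin, Jung, and Paulraj \cite{YSJP} treated the multiple-input multiple-output (MIMO) IMAC, in which each user has $L$ antennas. Their main theorem \cite[Theorem 2]{YSJP} states that beamforming based on the singular value decomposition (SVD) lowers the requirement to
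\[
N=\omega\left(\SNR^{(K-1)S-L+1}\right).
\]
The proof takes from \cite{Jin} an expansion of the cumulative distribution function (CDF) of the smallest Wishart eigenvalue, and inserts it into a binomial sum. Later work on codebook-based OIA \cite{CB} and downlink OIA \cite{ODIA} uses the same expansion.

Similar exponents are known for other downlink schemes. Nguyen, Zhang, and Hui \cite{NZH} derive them from exact distributions of the signal-to-interference-plus-noise ratio. The earlier argument closest to ours is that of Lee, Choi, and Rao \cite[Lemmas 2--4]{LCR}. They bound an optimal receive vector by one that nulls as many interferers as possible, a device also known as partial zero-forcing \cite{JAW}. They then estimate a CDF from the area of a spherical cap and integrate the resulting tail bound.

In this paper, we prove the theorem of \cite{YSJP} without estimating any CDF. The leakage of a user has $(K-1)S$ coordinates, and we pay for each one separately. One extra antenna makes a coordinate zero; this is the nulling step of \cite{LCR,JAW}. A factor of $r$ in the number of users makes the mean power of a coordinate $1/r$; this is one round of a knockout tournament. Taking $r$ much larger than SNR gives the exponent $(K-1)S-L+1$. Our contribution is the tournament step and the resulting first-moment proof. We know of no earlier use of this step for user scaling laws.

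Section \ref{sec:model} fixes the model, and Section \ref{sec:oia} recalls the OIA schemes. Section \ref{sec:dof} states the scaling laws, whose proofs are in the appendices. Section \ref{sec:comp} compares the argument with earlier ones, and Section \ref{sec:conc} concludes.

\textit{Notations:} We write $(\cdot)^H$ for the conjugate transpose, and $f=\omega(g)$ if $f/g\to\infty$. All limits are taken as $\SNR\to\infty$. A random vector or matrix is \emph{standard Gaussian} if its entries are independent $\CN(0,1)$ variables.

\section{System and Channel Models}\label{sec:model}

The model is that of \cite{YSJP}. There are $K\ge2$ cells, each containing one $M$-antenna BS and $N$ users with $L$ antennas. Each BS serves $S\le\min\{M,N\}$ users, who send one unit-power stream each. The channels $\mathbf H_k^{[i,j]}\in\mathbb C^{M\times L}$, from user $j$ of cell $i$ to BS $k$, are independent standard Gaussian matrices that stay constant during a transmission block. The noise at each receive antenna is independent $\CN(0,\SNR^{-1})$. The parameters $K$, $M$, and $S$ are fixed, while $N$ may depend on SNR. We put
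\[
n=(K-1)S .
\]

We use the following consequence of unitary invariance.
\begin{quote}
(G) Let $\mathbf A$ be standard Gaussian. If $\mathbf U$ is a fixed matrix with orthonormal columns, then $\mathbf U^H\mathbf A$ is standard Gaussian. If $\mathbf v$ is a unit vector independent of $\mathbf A$, then $\mathbf A\mathbf v$ is standard Gaussian.
\end{quote}

\section{OIA for MIMO IMAC}\label{sec:oia}

\subsection{Overall Procedure}

BS $k$ receives in the column space of a matrix $\mathbf U_k\in\mathbb C^{M\times S}$ with orthonormal columns. These matrices are chosen independently of the channels, and we condition on them throughout.

Let $\mathbf G^{[i,j]}\in\mathbb C^{n\times L}$ be the vertical stack of the cross-link matrices $\mathbf U_k^H\mathbf H_k^{[i,j]}$, $k\ne i$. By (G), the $\mathbf G^{[i,j]}$ are independent standard Gaussian matrices. A user transmitting along the unit vector $\mathbf w^{[i,j]}$ has leakage of interference (LIF)
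\[
\eta^{[i,j]}=\left\|\mathbf G^{[i,j]}\mathbf w^{[i,j]}\right\|^2 .
\]
In \emph{antenna selection-based OIA}, $\mathbf w^{[i,j]}$ minimizes the LIF over the $L$ coordinate vectors. In \emph{SVD-based OIA}, it minimizes the LIF over all unit vectors, so it is a last right singular vector of $\mathbf G^{[i,j]}$.

BS $i$ serves the set $\mathcal S_i$ of the $S$ users with the smallest LIFs. Ties and phases are resolved by a fixed rule. The sum-LIF of the network is
\[
\Lambda=\sum_{i=1}^K\sum_{j\in\mathcal S_i}\eta^{[i,j]} .
\]

\subsection{Sum-Rate Calculation}

Let $\mathbf A_i$ be the $S\times S$ matrix with columns $\mathbf U_i^H\mathbf H_i^{[i,j]}\mathbf w^{[i,j]}$, $j\in\mathcal S_i$, in increasing order of $j$. BS $i$ applies the zero-forcing (ZF) equalizer $\mathbf A_i^{-1}$, whose rows we denote by $\mathbf f_{i,j}^H$. The sum-rate is
\[
R=\sum_{i=1}^K\sum_{j\in\mathcal S_i}\log\left(1+\frac{\SNR}{\|\mathbf f_{i,j}\|^2+I_{i,j}}\right),
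\]
where
\[
I_{i,j}=\SNR\sum_{k\ne i}\sum_{l\in\mathcal S_k}\left|\mathbf f_{i,j}^H\mathbf U_i^H\mathbf H_i^{[k,l]}\mathbf w^{[k,l]}\right|^2 .
\]
Let $R_0$ be the same sum with every $I_{i,j}$ replaced by zero. As in \cite{JPS,YSJP}, the Cauchy--Schwarz inequality gives $I_{i,j}\le\|\mathbf f_{i,j}\|^2\,\SNR\cdot\Lambda$. Since $1+x/(1+a)\ge(1+x)/(1+a)$ for $x,a\ge0$, we obtain
\begin{equation}\label{eq:loss}
0\le R_0-R\le KS\log(1+\SNR\cdot\Lambda).
\end{equation}

We say that a scheme \emph{achieves $KS$ DoF with high probability} if, for every $\epsilon>0$,
\begin{equation}\label{eq:whp}
\Pr\{\SNR\cdot\Lambda\le\epsilon\}\to1
\quad\text{and}\quad
\Pr\left\{\left|\frac{R}{\log\SNR}-KS\right|\le\epsilon\right\}\to1 .
\end{equation}
The first limit is the one established in \cite{YSJP}. The second is the DoF statement itself. Because $R\ge0$, it also gives $\liminf\E[R]/\log\SNR\ge KS$.

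\section{DoF Achievability}\label{sec:dof}

The first lemma reduces the problem to a bound on one expectation.

\begin{lemma}[From leakage to DoF]\label{lem:dof}
Either scheme achieves $KS$ DoF with high probability if $\SNR\cdot\E[\Lambda]\to0$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:dof}.
\end{IEEEproof}

To bound $\E[\Lambda]$, form $S$ disjoint groups of $m=\lfloor N/S\rfloor\ge N/(2S)$ users in each cell. The best users of these groups are $S$ distinct users, so their LIFs add up to at least the sum of the $S$ smallest LIFs in the cell. Hence
\begin{equation}\label{eq:group}
\E[\Lambda]\le KS\;\E\Big[\min_{1\le j\le m}\eta^{[1,j]}\Big].
\end{equation}

The minimum is controlled by a tournament. Start with $r^d$ vectors in $\mathbb C^d$. In round $t$, the survivors meet in matches of $r$, and the vector whose $t$-th coordinate has the least power advances. After $d$ rounds one vector is left, and each of its coordinates has mean power $1/r$. The tournament is only a device for the proof; the scheduler is unchanged.

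\begin{lemma}[Tournament]\label{lem:tour}
For integers $q,d\ge1$, independent standard Gaussian vectors $\mathbf z_1,\ldots,\mathbf z_q\in\mathbb C^d$ satisfy
\[
\E\Big[\min_{1\le j\le q}\|\mathbf z_j\|^2\Big]\le\frac{d}{\lfloor q^{1/d}\rfloor}.
\]
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:tour}.
\end{IEEEproof}

\subsection{Antenna Selection}

Here every antenna of every user enters the tournament. The next result contains \cite[Theorem 1]{YSJP}, and it allows $L$ to grow with SNR.

\begin{theorem}[User scaling law: Antenna selection-based OIA]\label{thm:as}
For all $N\ge S$ and $L\ge1$, antenna selection-based OIA satisfies
\begin{equation}\label{eq:as}
\E[\Lambda]\le\frac{KSn}{\lfloor(mL)^{1/n}\rfloor}.
\end{equation}
It achieves $KS$ DoF with high probability if $N=\omega\left(L^{-1}\SNR^{(K-1)S}\right)$.
\end{theorem}
\begin{IEEEproof}
The left-hand side of \eqref{eq:as} is bounded by \eqref{eq:group}, where the minimum is the least squared norm among the $mL$ columns of $\mathbf G^{[1,1]},\ldots,\mathbf G^{[1,m]}$. These columns are independent standard Gaussian vectors in $\mathbb C^n$, so Lemma \ref{lem:tour} gives \eqref{eq:as}. If $NL=\omega(\SNR^n)$, the denominator is $\omega(\SNR)$, and Lemma \ref{lem:dof} applies.
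\end{IEEEproof}

\subsection{SVD-Based OIA}

If $L>n$, every $\mathbf G^{[i,j]}$ has a nonzero kernel, so $\Lambda=0$ and Lemma \ref{lem:dof} applies for any $N\ge S$. As in \cite{YSJP}, we therefore fix $L\le n$. Nulling then shortens the tournament from $n$ rounds to
\[
d=n-L+1=(K-1)S-L+1
\]
rounds. This gives the main theorem, \cite[Theorem 2]{YSJP}, together with an explicit bound for finite $N$.

\begin{theorem}[User scaling law: SVD-based OIA]\label{thm:svd}
For all $N\ge S$, SVD-based OIA satisfies
\begin{equation}\label{eq:svd}
\E[\Lambda]\le\frac{KSd}{\lfloor m^{1/d}\rfloor}.
\end{equation}
It achieves $KS$ DoF with high probability if $N=\omega\left(\SNR^{(K-1)S-L+1}\right)$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:svd}.
\end{IEEEproof}

\begin{remark}\label{rem:finite}
Applying Jensen's inequality to \eqref{eq:loss}, in the manner of the rate-loss bound of \cite{Jindal}, shows that for every SNR and every $N\ge S$,
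\[
\E[R_0-R]\le KS\log\left(1+\frac{KSd\;\SNR}{\lfloor m^{1/d}\rfloor}\right).
\]
Thus $N\ge S\lceil\SNR\rceil^{d}$ users already keep the mean loss from inter-cell interference at most $KS\log(1+KSd)$.
\end{remark}

\subsection{User Scaling Laws for Cell-Dependent $L$, $M$, $N$, and $S$}

Let cell $i$ have parameters $L_i$, $M_i$, $N_i$, and $S_i$. Put $n_i=\sum_{k\ne i}S_k$, and replace $KS$ by $\sum_iS_i$ in \eqref{eq:loss} and \eqref{eq:whp}.

\begin{theorem}\label{thm:cell}
Antenna selection-based OIA achieves $\sum_iS_i$ DoF with high probability if $N_iL_i=\omega(\SNR^{n_i})$ for every $i$. SVD-based OIA does so if $N_i=\omega(\SNR^{n_i-L_i+1})$ for every $i$ with $L_i\le n_i$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:cell}.
\end{IEEEproof}

The conditions in \cite[Theorem 3]{YSJP} are printed with $Kn_i$ in place of $n_i$, so they imply those of Theorem \ref{thm:cell}.

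\section{Comparison with Existing Proofs}\label{sec:comp}

The proof in \cite{YSJP} has two analytic stages. The first imports the expansion $\alpha x^d+o(x^d)$ of the CDF of the smallest Wishart eigenvalue from \cite[Theorem 4]{Jin}, where $\alpha$ is given by a determinant. The second carries this expansion through a binomial sum and compares exponential decay with polynomial growth. Antenna selection requires a separate calculation with two-sided bounds on a chi-square CDF.

The argument of \cite[Lemmas 2--4]{LCR} concerns a min--max alignment measure on normalized downlink channels. Its nulling step, which we borrow, avoids eigenvalue distributions. It still bounds a CDF, raises the tail bound to the $N$-th power, evaluates a beta integral, and estimates a ratio of gamma functions.

In the present proof, all of these calculations are replaced by the recursion $\mu_t\le\mu_{t-1}+1/r$ of Appendix \ref{app:tour}, which serves both schemes. The proof also covers a point left implicit in \cite{YSJP}: the served users change with $N$, so one must check that the ZF noise enhancement does not drift with SNR. This is done in Appendix \ref{app:dof}. The method does not identify $\alpha$, and Markov's inequality bounds the failure probability less sharply than the binomial sum does. Neither quantity appears in the theorems.

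\section{Conclusion}\label{sec:conc}

We have reproved the three user scaling laws of \cite{YSJP} from one bound on the mean sum-LIF. The exponent of SNR in each law is the number of tournament rounds, that is, the number of leakage coordinates left after nulling. Antenna selection adds contestants but removes no round, whereas SVD-based beamforming removes one round for each extra antenna.

\appendices

\section{Proof of Lemma \ref{lem:dof}}\label{app:dof}

By Markov's inequality, $\SNR\cdot\Lambda\to0$ in probability. This is the first limit in \eqref{eq:whp}, and by \eqref{eq:loss} it gives $R_0-R\to0$ in probability.

The sets $\mathcal S_i$ and the vectors $\mathbf w^{[i,j]}$ depend only on the cross-links, which are independent of the direct links $\mathbf H_i^{[i,j]}$. Conditioning on the cross-links and using (G), we see that $\mathbf A_i$ is a standard Gaussian $S\times S$ matrix. It is therefore almost surely invertible, and its law does not depend on $N$, $L$, or SNR. So each of the $KS$ terms of $R_0$ is distributed as $\log(1+\SNR/\xi)$ for a fixed random variable $\xi\in(0,\infty)$. Hence $R_0/\log\SNR\to KS$ in probability, and the same holds for $R$.

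\section{Proof of Lemma \ref{lem:tour}}\label{app:tour}

Let $r=\lfloor q^{1/d}\rfloor$, and let $X_{j,t}$ be the squared modulus of the $t$-th entry of $\mathbf z_j$. The $X_{j,t}$ are independent unit-mean exponential variables. Put $\mu_0=0$ and
\[
\mu_t=\E\Big[\min_{1\le j\le r^t}\,(X_{j,1}+\cdots+X_{j,t})\Big],\qquad 1\le t\le d .
\]
Fix $t$, and split the $r^t$ indices into $r$ blocks of size $r^{t-1}$. In block $b$, let the index $J_b$ minimize $X_{j,1}+\cdots+X_{j,t-1}$, and call the minimum $Y_b$. Then $\E[Y_b]=\mu_{t-1}$.

Condition on the first $t-1$ entries of all the vectors. This fixes every $J_b$ and $Y_b$, and it leaves $X_{J_1,t},\ldots,X_{J_r,t}$ independent unit-mean exponential variables. The smallest of them has mean $1/r$, and the block $B$ in which it occurs is uniformly distributed. Therefore
\[
\mu_t\le\E[Y_B]+\E[X_{J_B,t}]=\mu_{t-1}+\frac1r .
\]
Thus $\mu_d\le d/r$, and the lemma follows because $q\ge r^d$.

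\section{Proof of Theorem \ref{thm:svd}}\label{app:svd}

Fix a user $j$ of cell $1$. The first $L-1$ rows of $\mathbf G^{[1,j]}$ impose $L-1$ linear equations on $\mathbb C^L$, so they annihilate some unit vector $\mathbf v_j$. Choose $\mathbf v_j$ as a measurable function of those rows alone. It is then independent of the other $d$ rows, and (G) gives
\[
\mathbf G^{[1,j]}\mathbf v_j=\begin{bmatrix}\mathbf 0\\ \mathbf z_j\end{bmatrix},
\qquad \mathbf z_j\in\mathbb C^d\ \text{standard Gaussian}.
\]
The $\mathbf z_j$ are independent across users. Since the SVD weight vector minimizes the LIF, we have $\eta^{[1,j]}\le\|\mathbf z_j\|^2$. Now \eqref{eq:group} and Lemma \ref{lem:tour} give \eqref{eq:svd}. If $N=\omega(\SNR^d)$, the denominator in \eqref{eq:svd} is $\omega(\SNR)$, and Lemma \ref{lem:dof} completes the proof.

\section{Proof of Theorem \ref{thm:cell}}\label{app:cell}

The matrices $\mathbf G^{[i,j]}$ are now standard Gaussian of size $n_i\times L_i$. Put $m_i=\lfloor N_i/S_i\rfloor$ and $d_i=n_i-L_i+1$. The proofs of \eqref{eq:as} and \eqref{eq:svd} treat one cell at a time, so for the two schemes they give
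\[
\E[\Lambda]\le\sum_{i=1}^K\frac{S_in_i}{\lfloor(m_iL_i)^{1/n_i}\rfloor}
\qquad\text{and}\qquad
\E[\Lambda]\le\sum_{i:\,L_i\le n_i}\frac{S_id_i}{\lfloor m_i^{1/d_i}\rfloor},
\]
respectively. In the second bound, cells with $L_i>n_i$ contribute no leakage. Under the stated conditions every denominator is $\omega(\SNR)$. Appendix \ref{app:dof} then applies with $\mathbf A_i$ of size $S_i\times S_i$.

\begin{thebibliography}{11}

\bibitem{CJ}
V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~8, 2008.

\bibitem{ST}
C.~Suh and D.~Tse, ``Interference alignment for cellular networks,'' in \emph{Proc. Allerton Conf. Commun., Control, and Computing}, 2008.

\bibitem{JPS}
B.~C. Jung, D.~Park, and W.-Y. Shin, ``Opportunistic interference mitigation achieves optimal degrees-of-freedom in wireless multi-cell uplink networks,'' \emph{IEEE Trans. Commun.}, vol.~60, no.~7, 2012, arXiv:1006.2380.

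\bibitem{YSJP}
H.~J. Yang, W.-Y. Shin, B.~C. Jung, and A.~Paulraj, ``Opportunistic interference alignment for MIMO interfering multiple-access channels,'' \emph{IEEE Trans. Wireless Commun.}, vol.~12, no.~5, 2013, arXiv:1302.5280.

\bibitem{Jin}
S.~Jin, M.~R. McKay, X.~Gao, and I.~B. Collings, ``MIMO multichannel beamforming: SER and outage using new eigenvalue distributions of complex noncentral Wishart matrices,'' \emph{IEEE Trans. Commun.}, vol.~56, no.~3, 2008.

\bibitem{CB}
H.~J. Yang, B.~C. Jung, W.-Y. Shin, and A.~Paulraj, ``Codebook-based opportunistic interference alignment,'' arXiv:1310.2028.

\bibitem{ODIA}
H.~J. Yang, W.-Y. Shin, B.~C. Jung, C.~Suh, and A.~Paulraj, ``Opportunistic downlink interference alignment for multi-cell MIMO networks,'' arXiv:1701.01625.

\bibitem{NZH}
H.~D. Nguyen, R.~Zhang, and H.~T. Hui, ``Effect of receive spatial diversity on the degrees of freedom region in multi-cell random beamforming,'' arXiv:1303.5947.

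\bibitem{LCR}
J.~H. Lee, W.~Choi, and B.~D. Rao, ``Multiuser diversity in interfering broadcast channels: Achievable degrees of freedom and user scaling law,'' arXiv:1111.1051.

\bibitem{JAW}
N.~Jindal, J.~G. Andrews, and S.~Weber, ``Multi-antenna communication in ad hoc networks: Achieving MIMO gains with SIMO transmission,'' \emph{IEEE Trans. Commun.}, vol.~59, no.~2, 2011, arXiv:0809.5008.

\bibitem{Jindal}
N.~Jindal, ``MIMO broadcast channels with finite-rate feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~11, 2006.

\end{thebibliography}

\end{document}
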